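\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\bd}{\partial}
\newcommand{\oo}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dive}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The Bernoulli constant]{A short proof of the Brunn-Minkowski inequality for the Bernoulli constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Brunn-Minkowski inequality of Bianchini and Salani for the Bernoulli constant of the $p$-Laplacian, equality case included, for all $p>1$ and $N\ge2$.
One local lemma, proved by Taylor expansion, yields the strict inequality for non-homothetic domains directly.
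The convexity of the level sets of the potentials is not used.
\end{abstract}

\maketitle

\section{Introduction}
Bernoulli's free boundary problem comes from the study of ideal fluids and from electrostatics. In its interior form, the outer plate of a condenser is given, and the inner plate has to be shaped so that the field has a prescribed constant strength along it.

In what follows $N\ge2$ and $1<p<\infty$ are fixed, a \emph{convex domain} is a nonempty bounded open convex subset of $\rn$, and $\Delta_pu=\dive(|Du|^{p-2}Du)$.

\medskip
\emph{The interior Bernoulli problem}

\noindent The data are a convex domain $\oo$ of class $C^1$ and a number $\tau>0$. The unknowns are a domain $K$, with $\overline K\subset\oo$, and a function $u$ satisfying
\begin{equation}\label{Bint}
\begin{cases}
\Delta_p u=0 \quad &\text{in }\oo\setminus\overline K,\\
u=0 \quad &\text{on }\bd\oo,\\
u=1,\ |Du|=\tau \quad &\text{on }\bd K.
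\end{cases}
\end{equation}
The last condition means that $|Du(y)|\to\tau$ as $y\in\oo\setminus\overline K$ tends to any point of $\bd K$.
\medskip

For $p=2$ we refer to Beurling \cite{B}, Flucher and Rumpf \cite{FR}, and Cardaliaguet and Tahraoui \cite{CT}. For general $p$, Henrot and Shahgholian \cite{HS} showed that the values of $\tau$ for which (\ref{Bint}) is solvable form a half-line $[\La(\oo),\infty)$. The number $\La(\oo)>0$ is the \emph{Bernoulli constant} of $\oo$. Bianchini and Salani \cite{BS} discovered that $1/\La$ is concave under Minkowski addition and determined the cases of equality. Analogous inequalities were later obtained for a discrete problem \cite{GGS} and for the spectral half Laplacian \cite{JKS}.

The purpose of this note is to give a simpler proof of the theorem of Bianchini and Salani.

\section{Main Results}
Two sets are \emph{homothetic} if one is the image of the other under a map $x\mapsto\alpha x+b$ with $\alpha>0$. The result to be proved is \cite[Theorem 2.1]{BS}.

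\begin{theorem}\label{bmineq}
Let $\oo_0,\oo_1\subset\rn$ be convex domains of class $C^1$, let $0<\la<1$, and put $\oo_\la=(1-\la)\oo_0+\la\oo_1$. Then
\begin{equation}\label{bm}
\La(\oo_\la)\le\left[\frac{1-\la}{\La(\oo_0)}+\frac{\la}{\La(\oo_1)}\right]^{-1},
\end{equation}
with equality exactly when $\oo_0$ and $\oo_1$ are homothetic.
\end{theorem}

We derive it from a strict inequality for potentials of convex rings (see \S\ref{rings}), in which no free boundary appears. Here $\Lip(u)$ is the Lipschitz constant of $u$ on $\rn$.

\begin{theorem}\label{ringthm}
For $i=0,1$, let $u_i$ be the potential of a convex ring $A_i=\oo_i\setminus\overline K_i$, with $\Lip(u_i)\le\tau_i<\infty$. Let $u$ be the potential of $A=(\oo_0+\oo_1)\setminus\overline{K_0+K_1}$. If $A_0$ and $A_1$ are not homothetic, then
$$
\Lip(u)<\left[\frac1{\tau_0}+\frac1{\tau_1}\right]^{-1}.
$$
\end{theorem}

The proof in \cite{BS} adds two solutions level set by level set. It rests on Lewis' theorem that these level sets have positive principal curvatures \cite{L}, and on the second order calculus of their support functions \cite{CS,LS}, which shows that the sum is $p$-subharmonic. Equality needs a second argument, based on Tolksdorf's boundary comparison lemma \cite{T} and on the analysis of equality for $p$-capacity in \cite{CS}. Here all of this is replaced by Lemma \ref{local}, and there is no separate treatment of equality. We quote only the basic properties of potentials listed in \S\ref{rings} and, as \cite{BS} does, the description of $\La$ from \cite{HS}.

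Several ingredients are borrowed. The two-point function of Section \ref{ringproof}, and the dilations that match the gradients at its extremum, go back to Gabriel \cite{G} and Lewis \cite{L}. Comparing the potential of a Minkowski sum with those of the summands is Borell's idea \cite{Bo}; see \cite{CS,AGHLV,Ak} for nonlinear versions, the last without any convexity. Rosay and Rudin \cite{RR} (see also \cite{W}) use a normal correction to keep two points on the same level. Passing to the leading term of a Taylor series is classical (see e.g.\ \cite{Be}), and analytic continuation is used for an equality case in \cite{CJL}. What appears to be new is Lemma \ref{local}, by which a single local minimum of the two-point function forces homothety, together with the resulting direct route to the strict inequality.

Section \ref{prelim} collects the facts we need about potentials, and Section \ref{lem} contains the local lemma. Theorems \ref{ringthm} and \ref{bmineq} are proved in Sections \ref{ringproof} and \ref{bmproof}, respectively.

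\section{Notation and Preliminaries}\label{prelim}

\subsection{Minkowski addition}\label{mink}
If $\oo_0,\oo_1$ are convex domains, so is $\oo_0+\oo_1=\{x+y: x\in\oo_0,\ y\in\oo_1\}$, and its closure is $\overline\oo_0+\overline\oo_1$. An outer normal to the sum at $x_0+x_1$, where $x_i\in\overline\oo_i$, is also an outer normal to $\oo_0$ at $x_0$. So if $\oo_0$ is of class $C^1$, the sum has a unique supporting hyperplane at each boundary point and is of class $C^1$ too.

\subsection{Potentials of convex rings}\label{rings}
A \emph{convex ring} is a set $A=\oo\setminus\overline K$, where $\oo,K$ are convex domains and $\overline K\subset\oo$. It is connected, since $N\ge2$, and its convex hull is $\oo$. Its \emph{potential} is the unique $u\in C(\rn)$ which is $p$-harmonic in $A$, equals $1$ on $\overline K$ and vanishes outside $\oo$. By the strong maximum principle, $A=\{0<u<1\}$. We also use the comparison principle: two $p$-harmonic functions in a bounded open set, continuous on its closure and ordered on its boundary, are ordered inside. See \cite{HKM} for these facts. Finally, by \cite{L},
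\begin{equation}\label{lewis}
Du\ne0\ \text{ in }A,\qquad\text{and }u\text{ is real analytic in }A.
\end{equation}

This does not depend on the convexity theorem of \cite{L}. Indeed, take $0\in K$. Radial barriers in balls touching $K$ from outside give $\gamma>0$ such that $u((1+s)x)\le(1-\gamma s)u(x)$ for $x\in\bd K$ and small $s>0$. Comparison extends this to $(1+s)^{-1}\oo\setminus\overline K$, so $\langle x,Du\rangle\le-\gamma u<0$ in $A$. Analyticity then follows from interior elliptic regularity.

\subsection{The Lipschitz constant of a potential}
The classical comparison of a solution with its translates takes the following form.

\begin{lemma}\label{lip}
Let $u$ be the potential of $A=\oo\setminus\overline K$. If $1-u\le\tau\dist(\cdot,K)$ in a neighborhood of $\overline K$, then $\Lip(u)\le\tau$.
\end{lemma}
\begin{proof}
Let $\delta=\dist(K,\bd\oo)$. The distance $\ell$ from a supporting hyperplane of $\oo$ is affine in $\oo$ and at least $\delta$ on $K$, so $u\le\ell/\delta$ by comparison. Hence $u\le\dist(\cdot,\bd\oo)/\delta$. At a small distance $s$ from $K$, on a shortest segment from $\overline K$ to $\bd\oo$, we get $s/\delta\le1-u\le\tau s$. Thus $u\le\tau\dist(\cdot,\bd\oo)$.

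This bound, the hypothesis and $0\le u\le1$ show that, for all small $\xi$, we have $u(x+\xi)\le u(x)+\tau|\xi|$ whenever $x\notin A$ or $x+\xi\notin A$. Comparison in $A\cap(A-\xi)$ gives the same inequality for the remaining $x$.
\end{proof}

\section{An auxiliary lemma}\label{lem}

\begin{lemma}\label{local}
Let $v,v_0,v_1$ be real analytic $p$-harmonic functions near $0\in\rn$, having the same value and the same gradient $e\ne0$ at $0$. Let $a_0,a_1>0$ with $a_0+a_1=1$. If
\begin{equation}\label{touch}
v(a_0x+a_1y)\ge\min\{v_0(x),v_1(y)\}\qquad\text{for all $x,y$ near $0$},
\end{equation}
then $v_0=v_1$ near $0$.
\end{lemma}
\begin{proof}
The three functions solve $Qf=0$, where
$$
Qf=|Df|^2\Delta f+(p-2)\langle D^2f\,Df,Df\rangle .
$$
Freezing the gradient gives the operator $Lf=|e|^2\Delta f+(p-2)\langle D^2f\,e,e\rangle$, which is elliptic because $p>1$. By the \emph{leading term} of an analytic function we mean the first nonzero homogeneous polynomial in its Taylor series at $0$. If $f,g$ are analytic with gradient $e$ at $0$, and $f-g$ has leading term $H$ of degree $m\ge2$, then $Qf-Qg=LH+O(|z|^{m-1})$. As $LH$ is homogeneous of degree $m-2$,
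\begin{equation}\label{lead}
Qf-Qg=O(|z|^{m-1})\quad\Longrightarrow\quad LH=0.
\end{equation}

Suppose that $d=v_0-v_1$ is not identically zero near $0$, and let $P$ be its leading term, of degree $k\ge2$. By (\ref{lead}), $LP=0$, so $P$ is not a multiple of $\langle e,z\rangle^k$. In other words, the component $T(z)$ of $DP(z)$ orthogonal to $e$ does not vanish identically.

Put $w=a_0v_0+a_1v_1=v_1+a_0d$. The expression $Q(v_1+sd)$ is a polynomial of degree at most three in $s$, and its coefficients of $s^2$ and $s^3$ are $O(|Dd|^2+|Dd|\,|D^2d|)=O(|z|^{2k-3})$. Since it vanishes at $s=0$ and $s=1$, all its coefficients obey this bound. Hence
\begin{equation}\label{Qw}
Qw=O(|z|^{2k-3}).
\end{equation}

We now bound $v-w$ from below. Let $q=a_1Dv_0+a_0Dv_1=e+O(|z|)$. For fixed $\ep>0$ and small $z$, define
$$
\xi=\ep T-\frac{d+\ep\langle q,T\rangle}{\langle q,e\rangle}\,e=\ep T+O(|z|^k),
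\qquad\text{so that}\qquad d+\langle q,\xi\rangle=0 .
$$
Taylor's formula at $z$ gives
\begin{align*}
v_0(z+a_1\xi)&\ge w+a_1d+a_1\langle q+a_0Dd,\xi\rangle-C|\xi|^2,\\
v_1(z-a_0\xi)&\ge w-a_0d-a_0\langle q-a_1Dd,\xi\rangle-C|\xi|^2,
\end{align*}
where $C$ bounds the Hessians of $v_0$ and $v_1$ near $0$. Both right-hand sides equal $w+a_0a_1\langle Dd,\xi\rangle-C|\xi|^2$. So (\ref{touch}), with $x=z+a_1\xi$ and $y=z-a_0\xi$, yields
$$
v(z)-w(z)\ge(a_0a_1\ep-C\ep^2)\,|T(z)|^2+O(|z|^{2k-1}).
$$

Choose $\ep$ so that the coefficient is positive. Since $|T|^2$ is a nonzero homogeneous polynomial of degree $2k-2$, the function $v-w$ has a leading term $H$, of degree $m$ with $2\le m\le2k-2$, and
$$
H(z)=\lim_{r\to0^+}r^{-m}(v-w)(rz)\ge0 .
$$
As $m-1\le2k-3$, (\ref{lead}) and (\ref{Qw}) give $LH=0$. But $H\ge0$ and $H(0)=0$, so the strong maximum principle forces $H\equiv0$, a contradiction.
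\end{proof}

\section{Proof of Theorem \ref{ringthm}}\label{ringproof}

Write $K=K_0+K_1$ and $\tau=(1/\tau_0+1/\tau_1)^{-1}$. For $x,y\in\rn$ and $c>0$, set
$$
\mu(x,y)=\min\{u_0(x),u_1(y)\},\qquad F_c(x,y)=u(x+y)-c\,\mu(x,y),
$$
and consider the bounded open set $G=\{(x,y):\mu(x,y)>0,\ u(x+y)<1\}$.

\medskip
\emph{Step 1: $F_c$ has no local minimum in $G$.}
Suppose that $(x_0,x_1)\in G$ is one. Then $x_0+x_1\in A$, so $e=Du(x_0+x_1)/c$ is nonzero by (\ref{lewis}). If $u_0(x_0)\ne u_1(x_1)$, then $\mu$ is locally independent of one of the variables $x,y$, and differentiating $F_c$ in that variable gives $e=0$. Hence $u_0(x_0)=u_1(x_1)=:t>0$. Also $t<1$, since $x_0+x_1\notin\overline K$. Thus $x_i\in A_i$.

Near $(x_0,x_1)$, the function $F_c/c$ is the maximum of two smooth functions. At that point they agree, and their gradients are $(e-Du_0(x_0),e)$ and $(e,e-Du_1(x_1))$. Some convex combination of these vectors vanishes, for otherwise the two functions would decrease in a common direction. So there are $a_0,a_1\ge0$ with $a_0+a_1=1$ and
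$$
a_0Du_0(x_0)=a_1Du_1(x_1)=e .
$$
In particular $a_0,a_1>0$. The functions
$$
v_i(z)=u_i(x_i+a_iz),\qquad v(z)=t+\frac{u(x_0+x_1+z)-u(x_0+x_1)}{c}
$$
are analytic and $p$-harmonic near $0$, with value $t$ and gradient $e$ at $0$. The minimality of $(x_0,x_1)$ is exactly (\ref{touch}). By Lemma \ref{local}, $v_0=v_1$ near $0$.

Let $A_i'=(A_i-x_i)/a_i=\{0<v_i<1\}$, and let $W$ be the component of $A_0'\cap A_1'$ containing $0$. By analyticity and continuity, $v_0=v_1$ on $\overline W$. A point of $\overline W$ lying in one of the sets $A_i'$ therefore lies in both, hence in $W$. So $W$ is open and closed in each of the connected sets $A_i'$, and $A_0'=W=A_1'$. This is impossible, since $A_0$ and $A_1$ are not homothetic.

\medskip
\emph{Step 2: there is $c\in(0,1)$ such that}
\begin{equation}\label{gain}
1-u(x+y)\le c\,\bigl(1-\mu(x,y)\bigr)\qquad\text{whenever }\mu(x,y)\ge\tfrac12 .
\end{equation}
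Outside $G$ we clearly have $F_1\ge0$, so $F_1>0$ in $G$ by Step 1. Hence $u(x+y)>\frac12$ on the compact set $\{\mu=\frac12\}$, and (\ref{gain}) holds on this set for some $c\in(0,1)$. It also holds wherever $u(x+y)=1$. The remaining points form the open set $G\cap\{\mu>\frac12\}$, whose boundary is covered by these two cases. Since (\ref{gain}) reads $F_c\ge1-c$, Step 1 extends it to this open set.

\medskip
\emph{Step 3: conclusion.}
Let $\dist(z,K)\le1/(2\tau)$, and write $z=k_0+k_1+\xi$ with $k_i\in\overline K_i$ and $|\xi|=\dist(z,K)$. The points
$$
x=k_0+\frac{\tau}{\tau_0}\,\xi,\qquad y=k_1+\frac{\tau}{\tau_1}\,\xi
$$
satisfy $x+y=z$ and $1-\mu(x,y)\le\tau|\xi|\le\frac12$. By (\ref{gain}), $1-u(z)\le c\tau\dist(z,K)$. Lemma \ref{lip} now gives $\Lip(u)\le c\tau<\tau$. \qed

\section{The Brunn-Minkowski inequality for the Bernoulli constant}\label{bmproof}

We first state what is needed from Henrot and Shahgholian \cite{HS}; see also the summaries in \cite[Sections 1 and 6]{BS} and \cite[Sections 1 and 2.4]{Bi}. Let $\oo$ be a convex domain of class $C^1$.
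\begin{enumerate}
\item[(a)] For $\tau=\La(\oo)$, problem (\ref{Bint}) has a solution with $K$ convex.
\item[(b)] If the potential $u$ of a convex ring $\oo\setminus\overline K$ satisfies $\Lip(u)\le\tau$, then $\La(\oo)\le\tau$.
\end{enumerate}
Statement (b) is a special case of their theorem that (\ref{Bint}) is solvable as soon as it has a subsolution, that is, a Lipschitz function satisfying (\ref{Bint}) with $\Delta_pu\ge0$ and $|Du|\le\tau$ in place of the corresponding equalities. Moreover, translating and rescaling (\ref{Bint}) shows that
\begin{equation}\label{homo}
\La(\alpha\oo+b)=\La(\oo)/\alpha\qquad(\alpha>0,\ b\in\rn).
\end{equation}

\begin{proof}[Proof of Theorem \ref{bmineq}]
If $\oo_1=\alpha\oo_0+b$, then $\oo_\la=(1-\la+\la\alpha)\oo_0+\la b$, and (\ref{homo}) gives equality in (\ref{bm}).

Suppose that $\oo_0$ and $\oo_1$ are not homothetic. Put $\oo_0'=(1-\la)\oo_0$, $\oo_1'=\la\oo_1$ and $\tau_i=\La(\oo_i')$, and let $(u_i,K_i)$ be a solution in $\oo_i'$ given by (a). For each $\ep>0$ we have $|Du_i|\le\tau_i+\ep$ near $\bd K_i$, so $1-u_i\le(\tau_i+\ep)\dist(\cdot,K_i)$ near $\overline K_i$. By Lemma \ref{lip}, $\Lip(u_i)\le\tau_i$.

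The rings $\oo_i'\setminus\overline K_i$ are not homothetic, because their convex hulls are not. The domain $\oo_\la=\oo_0'+\oo_1'$ is of class $C^1$ by \S\ref{mink}. If $u$ is the potential of $\oo_\la\setminus\overline{K_0+K_1}$, then (b), Theorem \ref{ringthm} and (\ref{homo}) give
\[
\La(\oo_\la)\le\Lip(u)<\left[\frac1{\tau_0}+\frac1{\tau_1}\right]^{-1}=\left[\frac{1-\la}{\La(\oo_0)}+\frac{\la}{\La(\oo_1)}\right]^{-1}.\qedhere
\]
\end{proof}

\begin{remark}
The same argument shows that the convex solution in {\rm(a)} is unique, which is part of the uniqueness theorems of \cite{CT} $(p=2)$ and \cite{BS}. Two different convex solutions in $\oo$ would give non-homothetic rings, hence $\La(\oo+\oo)<\La(\oo)/2$, against {\rm(\ref{homo})}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ak} M. Akman, \emph{Brunn-Minkowski inequality for $p$-capacity of compact sets}, arXiv:2610.28421.

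\bibitem{AGHLV} M. Akman, J. Gong, J. Hineman, J. Lewis, A. Vogel, \emph{The Brunn-Minkowski inequality and a Minkowski problem for nonlinear capacity}, Mem. Amer. Math. Soc. 275 (2022), no. 1348.

\bibitem{Be} L. Bers, \emph{Local behavior of solutions of general linear elliptic equations}, Comm. Pure Appl. Math. 8 (1955), 473--496.

\bibitem{B} A. Beurling, \emph{On free-boundary problems for the Laplace equation}, Seminars on Analytic Functions I, Institute for Advanced Study, Princeton, 1957, 248--263.

\bibitem{Bi} C. Bianchini, \emph{A Bernoulli problem with non constant gradient boundary constraint}, arXiv:1009.1277.

\bibitem{BS} C. Bianchini, P. Salani, \emph{Concavity properties for elliptic free boundary problems}, Nonlinear Anal. 71 (2009), 4461--4470; arXiv:0810.4842.

\bibitem{Bo} C. Borell, \emph{Capacitary inequalities of the Brunn-Minkowski type}, Math. Ann. 263 (1983), 179--184.

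\bibitem{CJL} L. A. Caffarelli, D. Jerison, E. H. Lieb, \emph{On the case of equality in the Brunn-Minkowski inequality for capacity}, Adv. Math. 117 (1996), 193--207.

\bibitem{CT} P. Cardaliaguet, R. Tahraoui, \emph{Some uniqueness results for Bernoulli interior free-boundary problems in convex domains}, Electron. J. Differential Equations 2002, no. 102, 1--16.

\bibitem{CS} A. Colesanti, P. Salani, \emph{The Brunn-Minkowski inequality for $p$-capacity of convex bodies}, Math. Ann. 327 (2003), 459--479.

\bibitem{FR} M. Flucher, M. Rumpf, \emph{Bernoulli's free-boundary problem, qualitative theory and numerical approximation}, J. Reine Angew. Math. 486 (1997), 165--204.

\bibitem{G} R. M. Gabriel, \emph{A result concerning convex level surfaces of 3-dimensional harmonic functions}, J. London Math. Soc. 32 (1957), 286--294.

\bibitem{GGS} M. d. M. Gonz\'alez, M. Gualdani, H. Shahgholian, \emph{A discrete Bernoulli free boundary problem}, arXiv:1204.6578.

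\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

\bibitem{HS} A. Henrot, H. Shahgholian, \emph{Existence of classical solutions to a free boundary problem for the $p$-Laplace operator: (II) the interior convex case}, Indiana Univ. Math. J. 49 (2000), 311--323.

\bibitem{JKS} S. Jarohs, T. Kulczycki, P. Salani, \emph{On the Bernoulli free boundary problems for the half Laplacian and for the spectral half Laplacian}, arXiv:2112.05479.

\bibitem{L} J. L. Lewis, \emph{Capacitary functions in convex rings}, Arch. Rational Mech. Anal. 66 (1977), 201--224.

\bibitem{LS} M. Longinetti, P. Salani, \emph{On the Hessian matrix and Minkowski addition of quasiconvex functions}, J. Math. Pures Appl. 88 (2007), 276--292.

\bibitem{RR} J.-P. Rosay, W. Rudin, \emph{A maximum principle for sums of subharmonic functions, and the convexity of level sets}, Michigan Math. J. 36 (1989), 95--111.

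\bibitem{T} P. Tolksdorf, \emph{On the Dirichlet problem for quasilinear equations in domains with conical boundary points}, Comm. Partial Differential Equations 8 (1983), 773--817.

\bibitem{W} B. Weinkove, \emph{Convexity of level sets and a two-point function}, arXiv:1701.05820.

\end{thebibliography}

\end{document}
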